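\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{corint}[theoint]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}
\newcommand{\Kl}{\mathsf{Kl}}\newcommand{\sS}{\mathsf S}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Kloosterman paths with a parameter in a short interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11L05, 11T23, 42A20, 60F17.}
\keywords{Kloosterman sums, random Fourier series, Carleson's theorem, variation norms.}

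\begin{abstract}
G.~Ricotta, E.~Royer and I.~Shparlinski (2020) showed that, for fixed $n\geq31$ and $b$, the paths traced by the partial sums of $S(a,b;p^n)/p^{n/2}$ converge in law in $C^0([0,1],\C)$ when $a$ runs over all invertible classes modulo $p^n$ and $p\to\infty$. We show that, for every $n\geq2$, it is enough to let $a$ run over an arbitrary interval whose length $A$ satisfies $A/p\to\infty$. For $n=1$ it is enough that $A/\sqrt p\to\infty$. When $p$ and $n$ both vary, we reach intervals in the Vinogradov--Korobov range. In each case the convergence holds in the $r$-variation norm for every $r>2$, and this fails for $r=2$.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

\subsection{Background}
Let $q=p^n$ be a power of an odd prime, and let $a,b$ be integers with $p\nmid b$. The normalized Kloosterman sum
\[
\Kl_q(a,b)=\frac1{\sqrt q}\sum_{\substack{1\leq y\leq q\\ p\nmid y}}e\left(\frac{ay+b\overline y}{q}\right)
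\]
lies in $[-2,2]$. Let $z_j$ be the sum of its first $j$ terms. The \emph{Kloosterman path} $t\mapsto\Kl_q(t;(a,b))$ is the function on $[0,1]$ which takes the value $z_j$ at $(j-1)/(\varphi(q)-1)$, for $1\leq j\leq\varphi(q)$, and is affine between these points.

The limit laws of these paths are random Fourier series
\[
\sS_X(t)=\sum_{h\in\Z}\beta(h;t)X_h,\qquad \beta(h;t)=\int_0^te(hu)\,du,
\]
where the $X_h$ are independent symmetric random variables in $[-2,2]$. The symmetric partial sums of such a series almost surely converge uniformly \cite[Chapter~7]{Kah}. Let $\mu_{\rm arc}$ be the law of $2\cos\vartheta$ for a uniform angle $\vartheta$. We write
\begin{itemize}
\item $\mathsf K$ for the series in which each $X_h$ has the Sato--Tate law;
\item $\Kl$ for the series in which each $X_h$ has law $\frac12\delta_0+\frac12\mu_{\rm arc}$;
\item $\Kl^{p,b,\rho}$ for the series in which $X_h$ has law $\mu_{\rm arc}$ if $b(\rho-h)$ is a non-zero square modulo $p$, and $X_h=0$ otherwise;
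\item $\Kl^{p,b}$ for the mixture of the $\Kl^{p,b,\rho}$, with $\rho$ uniform modulo $p$.
\end{itemize}

E.~Kowalski and W.~Sawin \cite{KS} proved convergence in law to $\mathsf K$ in $C^0=C^0([0,1],\C)$ when $n=1$, $p\to\infty$ and both $a$ and $b$ vary. G.~Ricotta and E.~Royer \cite{RR} did the same for fixed $n\geq2$, with limit $\Kl$. When $b$ is fixed, these papers give convergence of the finite distributions only. Convergence in law with $b$ fixed was obtained by G.~Ricotta, E.~Royer and I.~Shparlinski \cite[Theorem~A]{RRS} for fixed $n\geq31$. D.~Mili\'cevi\'c and S.~Zhang \cite{MZ} obtained it for fixed $p$, $n\to\infty$ and $a\equiv\rho\bmod p$, with limit $\Kl^{p,b,\rho}$. In all these results, $a$ runs over a positive proportion of the classes modulo $q$.

\subsection{Our results and approach}
We show that far fewer values of $a$ are needed. Consider a sequence of triples $(q,b,\cI)$, where $q=p^n\to\infty$, $p\nmid b$, and $\cI$ is an interval of $A\leq q$ consecutive integers. We call it \emph{admissible} if it satisfies one of the following conditions.
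\begin{itemize}
\item[(I)] $n=1$ and $A/\sqrt p\to\infty$.
\item[(II)] $n\geq2$ is fixed and $A/p\to\infty$.
\item[(III)] $n\geq2$ may vary, $A\geq p^{1+\varepsilon}$ for some fixed $\varepsilon>0$, and
\[
\frac{\log A}{(\log q)^{2/3}(\log\log q)^{1/3}}\to\infty .
\]
\end{itemize}
There is no condition on the position of $\cI$, and $b$ may change with $q$.

We also strengthen the topology. For $r\geq1$ and $F:[0,1]\to\C$, let
\[
V_r(F)=\sup_{0\leq t_0<\dots<t_k\leq1}\Bigl(\sum_{i=1}^k|F(t_i)-F(t_{i-1})|^r\Bigr)^{1/r}.
\]
Let $\cV^r$ be the closure of the polygonal functions for the norm $\|F\|_\infty+V_r(F)$. This is a separable Banach space, continuously embedded in $C^0$.

\begin{theoint}[Convergence in law]\label{thA}
Let $(q,b,\cI)$ be admissible, let $a$ be uniformly distributed in $\cI$, and let $r>2$.
\begin{enumerate}
\item If $p\to\infty$, then $\Kl_q(\ast;(a,b))$ converges in law in $\cV^r$, and hence in $C^0$. The limit is $\mathsf K$ in case {\rm(I)}, and $\Kl$ in cases {\rm(II)} and {\rm(III)}.
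\item If $p$ and $b\bmod p$ are fixed, the same holds with limit $\Kl^{p,b}$. If moreover $a$ is restricted to a fixed class $\rho$ modulo $p$, the limit is $\Kl^{p,b,\rho}$.
\item Each of these limits almost surely lies outside $\cV^2$, so the condition $r>2$ is optimal.
\end{enumerate}
\end{theoint}

In (1), the multiples of $p$ have density tending to $0$ in $\cI$ and may be discarded. Thus the hypothesis $n\geq31$ of \cite{RRS} is removed, and the number of paths averaged drops from $\varphi(q)$ to slightly more than $q^{1/n}$ when $n\geq2$. For $n\geq3$ this is below the P\'olya--Vinogradov range. For fixed $p$, intervals of length $\exp(n^{2/3+\varepsilon})$ suffice. The special case $A=q$ covers the two situations raised in \cite{RRS} and not treated in \cite{MZ}: prime moduli, and $p$ and $n$ varying together.

If a few exceptional intervals are allowed, any length tending to infinity will do.

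\begin{corint}[Almost all intervals]\label{corB}
In the setting of Theorem~\ref{thA}\,(1), let $\sS_X$ be the limit and let $L$ be an integer tending to infinity, however slowly. For every bounded continuous $\Phi:\cV^r\to\C$,
\[
\frac1A\sum_{x\in\cI}\Bigl|\frac1L\sum_{x<a\leq x+L}\Phi\bigl(\Kl_q(\ast;(a,b))\bigr)-\E\,\Phi(\sS_X)\Bigr|\to0 .
\]
\end{corint}

In \cite{KS,RR,RRS,MZ}, tightness comes from Kolmogorov's criterion. For fixed $b$, this calls for a power saving in incomplete Kloosterman sums of length about $\sqrt q$. For prime moduli, the corresponding hypothesis is recorded as open in \cite{Le}. We avoid it by means of the following general criterion.

For a function $\phi:\Z/q\Z\to\C$, put
\[
K(x)=\frac1{\sqrt q}\sum_{y\bmod q}\phi(y)e_q(xy),\qquad
\Delta(N)=\frac1N\sup_{t\in\R}\ \sup_{|\cJ|\leq N}\Bigl|\sum_{x\in\cJ}K(x)e(tx)\Bigr|,
\]
where $\cJ$ runs over intervals of $\Z$. Let $P_a$ be the polygonal function with vertices
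\[
P_a(j/q)=\frac1{\sqrt q}\sum_{1\leq y\leq j}\phi(y)e_q(ay)\qquad(0\leq j\leq q).
\]

\begin{theoint}[Tightness criterion]\label{thC}
Consider a sequence of triples $(q,\phi,\cI)$, where $\cI$ is an interval of $A\leq q$ integers and $A\to\infty$. Put $\cI^*=(\cI-A)\cup\cI\cup(\cI+A)$. Suppose that, for some constant $C$,
\begin{itemize}
\item[(a)] $|K|\leq C$, and every finitely supported $c:\Z\to\C$ satisfies
\[
\limsup\frac1A\sum_{a\in\cI^*}\Bigl|\sum_hc(h)K(a-h)\Bigr|^4\leq C\|c\|_2^4;
\]
\item[(b)] for every $\theta>0$, $\displaystyle\sum_{j\geq0,\ 2^jA\leq q^3}\Delta(2^jA)^\theta\to0$.
\end{itemize}
Then, for $a$ uniform in $\cI$, the sequence $P_a$ is tight in $C^0$, and $\E\,V_r(P_a)$ is bounded for every $r>2$. If $A=q$ and $|\phi|\leq C$, then {\rm(b)} holds automatically.
\end{theoint}

Condition (a) involves only fixed shifts and needs no rate of convergence. This is what lets us take $A/p\to\infty$ in (II), with no logarithmic loss. The proof of Theorem~\ref{thC} rests on the variation norm Carleson theorem of R.~Oberlin, A.~Seeger, T.~Tao, C.~Thiele and J.~Wright \cite{OSTTW}. That theorem has recently been applied to paths of zeta sums in \cite{Zeta}, and the Carleson--Hunt inequality to random multiplicative sums in \cite{RMF}.

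The arithmetic input is cancellation in short sums of products of shifted Kloosterman sums. Complete sums of this kind are treated in \cite{FKM1,KS} for $n=1$ and in \cite{RR,MZ,MRS} for $n\geq2$. Short sums with one factor and $n$ large appear in \cite{Kh,LSZ}. Like these last papers and \cite{Kor}, we follow A.~G.~Postnikov in replacing a $p$-adic phase by a polynomial on residue classes. We then use Weyl differencing, as in \cite{RR}, or the method of Vinogradov and Korobov.

For fixed $n$, we expect Theorem~\ref{thA} to hold for every interval of length $p^\varepsilon$, but we do not prove this. Our method for $n\geq2$ needs many elements of $\cI$ in each class modulo $p$. Note also that for $n\geq2$ the path ends at $0$ whenever $ab$ is a non-residue. Convergence for all $b$ therefore forces the quadratic residues to have density $1/2$ in $\cI$, which Burgess's bound gives only for $A\geq p^{1/4+\varepsilon}$.

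\subsection{Organization of the paper}
Section~\ref{s2} collects elementary facts on the paths and on variation norms. The short sums are estimated in Section~\ref{s3}. Theorem~\ref{thC} is proved in Section~\ref{s4}, and Theorem~\ref{thA} and Corollary~\ref{corB} in Section~\ref{s5}.

\subsection{Notation}
We write $e(z)=e^{2i\pi z}$ and $e_q(x)=e(x/q)$. A $p$-adic integer $x$ is first reduced modulo $q$. The $p$-adic valuation is $v_p$, and $\|\alpha\|$ is the distance from $\alpha\in\R$ to $\Z$. We put $\osc(F,\delta)=\sup_{|t-t'|\leq\delta}|F(t)-F(t')|$. Fourier transforms on $\R$ and $\Z$ are
\[
\widehat G(u)=\int_\R G(y)e(-uy)\,dy,\qquad \widehat g(u)=\sum_{x\in\Z}g(x)e(-ux).
\]
Limits are taken along the sequence of triples under consideration. Implied constants may depend on the quantities declared to be fixed.

\section{Background on the paths and their variation}\label{s2}

\subsection{Fourier expansion}
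For $h\in\Z$, define a continuous linear form on $C^0$ by
\[
\lambda_h(F)=F(1)-F(0)+2i\pi h\int_0^1F(t)e(-ht)\,dt .
\]
These forms determine $F$ up to an additive constant. If $F$ is absolutely continuous, then $\lambda_h(F)$ is the $h$-th Fourier coefficient of $F'$. By uniform convergence, $\lambda_h(\sS_X)=X_h$ almost surely.

On $((y-1)/q,y/q)$ we have $P_a'=\sqrt q\,\phi(y)e_q(ay)$. Hence
\begin{equation}\label{coef}
\lambda_h(P_a)=\omega(h/q)K(a-h),\qquad \omega(v)=\int_0^1e(uv)\,du\ll\min(1,|v|^{-1}).
\end{equation}
Integrating the Fourier series of $P_a'$ gives
\begin{equation}\label{expand}
P_a(t)=\sum_{h\in\Z}\omega(h/q)\beta(h;t)K(a-h).
\end{equation}

Extend any $F\in C^0$ to $[0,2]$ by $F(t+1)=F(t)+F(1)-F(0)$. This at most doubles its $r$-variation and its modulus of continuity. For $t\in[0,1]$, put
\[
F^\sharp(t)=\int_0^1\bigl(F(t+u/q)-F(u/q)\bigr)\,du .
\]
Then
\begin{equation}\label{sharp}
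\beta(h;\ast)^\sharp=\omega(h/q)\beta(h;\ast),\quad V_r(F^\sharp)\leq2V_r(F),\quad \osc(F^\sharp,\delta)\leq2\osc(F,\delta).
\end{equation}

\subsection{Approximation of the Kloosterman path}\label{s22}
Take $\phi(y)=e_q(b\overline y)$ if $p\nmid y$, and $\phi(y)=0$ otherwise, so that $K(x)=\Kl_q(x,b)$. Let $y_j=jp/(p-1)+O(1)$ be the $j$-th positive integer prime to $p$. Define $\tau(0)=1/q$ and
\[
\tau\Bigl(\frac{j-1+u}{\varphi(q)-1}\Bigr)=\frac{y_{j+1}-1+u}{q}\qquad(1\leq j<\varphi(q),\ 0<u\leq1).
\]
Then $\tau$ is increasing, $\tau(t)=t+O(1/q)$, and $\Kl_q(t;(a,b))=P_a(\tau(t))$. Since $P_a$ is $\sqrt q$-Lipschitz,
\begin{equation}\label{compare}
\|\Kl_q(\ast;(a,b))-P_a\|_\infty\ll q^{-1/2},\qquad V_r\bigl(\Kl_q(\ast;(a,b))\bigr)\leq V_r(P_a).
\end{equation}

\subsection{Variation norms}
For $r>r_0\geq1$, the definition gives
\begin{equation}\label{interp}
V_r(F)\leq V_{r_0}(F)^{r_0/r}\,(2\|F\|_\infty)^{1-r_0/r}.
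\end{equation}
For real $x,y$ we have $|x-y|^2\leq2\bigl|x|x|-y|y|\bigr|$. Applying this to the real and imaginary parts of a $C^1$ function $F$, we get
\begin{equation}\label{V2}
V_2(F)^2\leq4\int_0^1|FF'|\leq4\|F\|_2\|F'\|_2 .
\end{equation}

\begin{lemma}\label{upgrade}
Let $r>r_0\geq1$. If a sequence of random polygonal functions $F$ converges in law in $C^0$ and $\E\,V_{r_0}(F)$ is bounded, then it converges in law in $\cV^r$ to the same limit.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{upgrade}]
The polygonal interpolants of a continuous $F$ converge to it uniformly and have $r_0$-variation at most $3V_{r_0}(F)$ \cite[Chapter~5]{FV}. By \eqref{interp}, $F\in\cV^r$ whenever $V_{r_0}(F)<\infty$. Let $\mathcal C\subset C^0$ be compact and $B>0$. The set $\{F\in\mathcal C:V_{r_0}(F)\leq B\}$ is closed in $C^0$, so by \eqref{interp} it is compact in $\cV^r$. By Markov's inequality the sequence is tight in $\cV^r$. Finally, a law on $\cV^r$ is determined by its image in $C^0$, since the inclusion is a continuous injection of Polish spaces.
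\end{proof}

\section{On short sums of products of Kloosterman sums}\label{s3}

In this section $K(x)=\Kl_q(x,b)$, and $\cJ$ is an interval of at most $N$ integers. We fix distinct integers $h_1,\dots,h_k$. All estimates are uniform in $b$, $\cJ$ and $t\in\R$.

\subsection{Prime moduli}

\begin{proposition}\label{prime}
Let $n=1$, let $X$ have the Sato--Tate law, and fix positive integers $m_1,\dots,m_k$. Put $\Psi(x)=\prod_iK(x-h_i)^{m_i}-\prod_i\E(X^{m_i})$. For $N\geq\sqrt p$,
\[
\sum_{x\in\cJ}\Psi(x)e(tx)\ll N\Bigl(\frac p{N^2}+\frac1p\Bigr)^{1/3}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prime}]
By \cite[Corollaries~1.6 and~1.7]{FKM1}, applied to the Kloosterman sheaf and the maps $x\mapsto b(x-h_i)$,
\[
\sum_{x\bmod p}\Psi(x)e_p(xy)\ll\sqrt p\qquad\text{for all }y\in\Z .
\]
We now use the sliding-sum method of \cite{FKM2}. Suppose that $N\leq p$, and let $Z=\lceil(Np)^{1/3}\rceil\leq p$. By Plancherel's formula,
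\[
\sum_{x\bmod p}\Bigl|\sum_{z=1}^Z\Psi(x+z)e(tz)\Bigr|^2\ll\sum_{y\bmod p}\Bigl|\sum_{z=1}^Ze(tz)e_p(yz)\Bigr|^2=pZ .
\]
Shifting $\cJ$ by $z\leq Z$ changes the sum to be estimated by $O(Z)$. Averaging over $z$ and using the Cauchy--Schwarz inequality, we find that it is $\ll Z+(Np/Z)^{1/2}\ll(Np)^{1/3}$. If $N>p$, cut $\cJ$ into $O(N/p)$ intervals of length at most $p$.
\end{proof}

\subsection{Prime power moduli}
Let $n\geq2$, and let $\cQ$ be the set of integers $x$ such that $bx$ is a non-zero square modulo $p$. For $x\in\cQ$, choose $s(x)\in\Z_p^\times$ with $s(x)^2=bx$, in such a way that $s(x)\bmod p$ depends only on $x\bmod p$. The classical evaluation of Kloosterman sums (see \cite[\S12.3]{IK} or \cite[Lemma~4.6]{RR}) reads
\begin{equation}\label{salie}
K(x)=\begin{cases}2\operatorname{Re}\bigl(\zeta(x)e_q(2s(x))\bigr)&\text{if }x\in\cQ,\\0&\text{otherwise,}\end{cases}
\end{equation}
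where $\zeta(x)\in\{\pm1,\pm i\}$ is periodic modulo $p$.

Fix non-zero integers $c_1,\dots,c_k$. Let $\cR$ be the set of classes $\rho$ modulo $p$ such that $\rho-h_i\in\cQ$ for every $i$. For $x$ in one of these classes, put
\[
f(x)=\sum_{i=1}^kc_is(x-h_i),\qquad w_j(x)=\sum_{i=1}^k\frac{c_is(x-h_i)}{(x-h_i)^j}.
\]
The binomial series gives
\begin{equation}\label{taylor}
f(x+z)=\sum_{j\geq0}\binom{1/2}{j}w_j(x)z^j\qquad(z\in p\Z),
\end{equation}
and all the coefficients lie in $\Z_p$. We shall estimate
\[
W=\sum_{\rho\in\cR}\ \Bigl|\sum_{\substack{x\in\cJ\\x\equiv\rho\bmod p}}e_q(f(x))e(tx)\Bigr| .
\]

\begin{proposition}[Fixed exponent]\label{weyl}
If $n\geq2$ is fixed and $N\geq p$, then
\[
W\ll N\Bigl(\frac pN+\frac1p\Bigr)^{2^{1-n}}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{weyl}]
Put $d=n-1$ and $Y=\lceil N/p\rceil$. Since $W\leq N$, we may assume that $p$ is so large that $d!$, $\binom{1/2}{d}$, the $c_i$ and the differences of the $h_i$ are $p$-adic units.

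We first show that $\rho\mapsto w_d(\rho)\bmod p$ takes each value $v\in\F_p$ only $O(1)$ times on $\cR$. In an algebraic closure of $\F_p(T)$, choose $\xi_i$ with $\xi_i^2=c_i^2b(T-h_i)^{1-2d}$. The product
\[
\prod_{\pm,\dots,\pm}(v\pm\xi_1\pm\dots\pm\xi_k)
\]
is a polynomial in $v,\xi_1^2,\dots,\xi_k^2$, and so a rational function of $T$ of bounded degree. It vanishes at every $\rho\in\cR$ with $w_d(\rho)\equiv v$. It is not the zero function: at a place above $T=h_1$, the only term with a pole in each factor is $\xi_1$. This proves the claim.

Write $x=\rho+py$. By \eqref{taylor}, the inner sum $S_\rho$ in $W$ is a Weyl sum over at most $Y$ consecutive values of $y$, of degree at most $d$. Its coefficient of $y^d$ is $\alpha_\rho=u_\rho/p+t'$, where $u_\rho\equiv\binom{1/2}{d}w_d(\rho)\bmod p$. Here $t'=pt$ if $d=1$, and $t'=0$ otherwise. Weyl differencing \cite[Lemma~2.3]{Va} gives
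\[
\Bigl|\frac{S_\rho}Y\Bigr|^{2^{d-1}}\ll\frac1{Y^d}\sum_{|z_1|,\dots,|z_{d-1}|<Y}\min\bigl(Y,\|d!\,z_1\cdots z_{d-1}\alpha_\rho\|^{-1}\bigr).
\]
The proportion of tuples with $p\mid z_1\cdots z_{d-1}$ is $O(1/Y+1/p)$. For any other tuple, the claim shows that the sum of the minimum over $\rho\in\cR$ is
\[
\ll Y+\sum_{1\leq j\leq p}\min(Y,p/j)\ll Y+p\log(2Y).
\]
Therefore
\[
\frac1p\sum_{\rho\in\cR}\Bigl|\frac{S_\rho}Y\Bigr|^{2^{d-1}}\ll\frac{\log(2Y)}Y+\frac1p\ll\Bigl(\frac1Y+\frac1p\Bigr)^{1/2},
\]
and H\"older's inequality completes the proof.
\end{proof}

To let $n$ grow we need Vinogradov's mean value theorem. Let $J_{\ell,d}(U)$ be the number of solutions, in integers of $[1,U]$, of the system
\[
u_1^j+\dots+u_\ell^j=u_{\ell+1}^j+\dots+u_{2\ell}^j\qquad(1\leq j\leq d).
\]
For integers $\sigma\geq1$, $d\geq2$, $U\geq1$ and $\ell=\sigma d^2$, one has
\begin{equation}\label{vmvt}
J_{\ell,d}(U)\leq\exp\bigl(O_\sigma(d^3\log d)\bigr)\,U^{2\ell-(1-e^{-\sigma})d(d+1)/2}.
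\end{equation}
This is the classical form of the theorem, with $\sigma d$ iterations; see \cite[Chapter~VI]{Kar} or \cite[Lemma~4]{Kor}.

\begin{proposition}[Arbitrary exponent]\label{vk}
Fix $0<\varepsilon\leq1$. There is $\gamma>0$ such that, uniformly in $p$, $n\geq2$ and $p^{1+\varepsilon}\leq N\leq q^3$,
\[
W\ll N\exp\Bigl(-\gamma\frac{(\log N)^3}{(\log q)^2}\Bigr).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{vk}]
Let $n_0$ be a large constant, depending on $k$ and $\varepsilon$. If $n<n_0$, the result follows from Proposition~\ref{weyl}, so assume that $n\geq n_0$.

\emph{Step 1: reduction to a double sum.} Let $m\geq1$ be the largest integer with $p^{m(1+\varepsilon)}\leq N$ and $mn_0\leq n$. Put
\[
M=p^m,\quad \nu=n/m,\quad d=\lceil\nu\rceil,\quad \kappa=\varepsilon/4,\quad U=\lfloor M^\kappa\rfloor .
\]
The integer $2m$ violates one of the two conditions, so $\log M\gg\log N$. We may assume that $M$ is large, since otherwise $N$ is bounded and the result is trivial.

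Replace $x$ by $x+Muv$ in $W$ and average over $1\leq u,v\leq U$. The total error is $O(MU^2)=O(NM^{-\varepsilon/2})$. The terms of \eqref{taylor} with $j>d$ vanish modulo $q$. Hence
\begin{equation}\label{shift}
W\ll\frac N{U^2}\max_x|S_x|+NM^{-\varepsilon/2},\qquad S_x=\sum_{u,v\leq U}e\Bigl(\sum_{j=1}^d\alpha_ju^jv^j\Bigr).
\end{equation}
Here $x$ runs over the integers with class in $\cR$, the $\alpha_j$ are real, and for $j\geq2$ the number $q\alpha_j$ is an integer congruent to $\binom{1/2}{j}w_j(x)M^j$ modulo $q$.

\emph{Step 2: the denominators.} Put $x_i=(x-h_i)^{-1}$ and $D=c_1\prod_{i\geq2}(h_1-h_i)\neq0$. Write $\prod_{i\geq2}(T-x_i)=\sum_{l<k}a_lT^l$, with $a_l\in\Z_p$. Then
\[
\sum_{l<k}a_lw_{j+l}(x)=c_1s(x-h_1)x_1^j\prod_{i\geq2}(x_1-x_i),
\]
and the right-hand side is $D$ times a unit. So any $k$ consecutive indices include a $j$ with $v_p(w_j(x))\leq v_p(D)$. Call such a $j$ \emph{good} if also
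\[
\frac{\nu}{1+\kappa}\leq j\leq\frac{\nu}{1+\kappa/2}.
\]
This range has length at least $\kappa\nu/3$, and $\nu\geq n_0$. If $n_0$ is large enough, the sum of the good indices is therefore at least $4\eta d^2$, where $\eta=\eta(k,\varepsilon)>0$.

For a good $j$ we have $M^{\kappa j/2}\leq qM^{-j}\leq M^{\kappa j}$. The number $2^{2j-1}|\binom{1/2}{j}|$ is a Catalan number less than $4^j$, so the power of $p$ dividing $\binom{1/2}{j}w_j(x)$ is at most $4^j|D|$. As $M$ is large, the denominator $q_j$ of $\alpha_j$ satisfies
\begin{equation}\label{den}
U^{j/3}\leq q_j\leq(2U)^j .
\end{equation}

\emph{Step 3: the double sum.} Choose an integer $\sigma\geq1$ with $4e^{-\sigma}\leq\eta$. Put $\ell=\sigma d^2$, $L_j=\ell U^j$ and $J=J_{\ell,d}(U)$. For an integer point $\mathbf z\in\prod_j[1,L_j]$, let $R(\mathbf z)$ count the $v_1,\dots,v_\ell\leq U$ with $\sum_iv_i^j=z_j$ for all $j\leq d$. Then $\sum R=U^\ell$ and $\sum R^2=J$. By H\"older's inequality, there are complex numbers $\epsilon_u$ of modulus $1$ such that
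\[
|S_x|^\ell\leq U^{\ell-1}\sum_{\mathbf z}R(\mathbf z)|B(\mathbf z)|,\qquad B(\mathbf z)=\sum_{u\leq U}\epsilon_u\,e\Bigl(\sum_j\alpha_jz_ju^j\Bigr).
\]
A second application gives $|S_x|^{2\ell^2}\leq U^{4\ell(\ell-1)}J\sum_{\mathbf z}|B(\mathbf z)|^{2\ell}$. Expand the last power and sum over $\mathbf z$. An inhomogeneous Vinogradov system has at most $J$ solutions, so we obtain Korobov's inequality
\[
|S_x|^{2\ell^2}\leq U^{4\ell(\ell-1)}J^2\prod_{j=1}^d\Sigma_j,\qquad \Sigma_j=\sum_{|y|<L_j}\min\bigl(L_j,\|\alpha_jy\|^{-1}\bigr).
\]
We always have $\Sigma_j\leq2L_j^2$. If $j$ is good, then \eqref{den} gives
\[
\Sigma_j\ll\Bigl(\frac{L_j}{q_j}+1\Bigr)(L_j+q_j\log q_j)\ll4^jL_j^2\,\frac{\log q_j}{q_j},
\]
and so $\Sigma_j\leq L_j^2U^{-j/4}$, because $U$ is large. Thus $\prod_j\Sigma_j\leq(2\ell^2)^dU^{d(d+1)-\eta d^2}$. With \eqref{vmvt} and the choice of $\sigma$, this yields
\[
|S_x|^{2\ell^2}\leq\exp\bigl(O(d^3\log d)\bigr)U^{4\ell^2-\eta d^2/2},\qquad\text{hence}\qquad S_x\ll U^{2-\eta/(4\sigma^2d^2)} .
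\]
Finally, $\log M\geq d^{-2}\log U\gg(\log N)^3/(\log q)^2$, and the result follows from \eqref{shift}.
\end{proof}

\subsection{Consequences for admissible sequences}

\begin{corollary}\label{input}
In each case of Theorem~\ref{thA}\,(1) and (2), let $\sS_X$ be the stated limit. Then $(K(a-h))_{h\in\Z}$ converges to $(X_h)_{h\in\Z}$ in the sense of finite distributions. Moreover, conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{thC} hold.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{input}]
Since $|K|\leq2$, the first assertion reduces to the convergence of the means of the products $\prod_iK(a-h_i)^{m_i}$, with $m_i\geq1$. In case (I) this is Proposition~\ref{prime}.

Let $n\geq2$. By \eqref{salie}, the product vanishes unless the class of $a$ lies in $\cR$. On these classes it equals $\prod_i\int x^{m_i}\,d\mu_{\rm arc}(x)$ plus a bounded number of terms
\[
\zeta'(a)\,e_q\Bigl(\sum_ic_is(a-h_i)\Bigr),
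\]
where $|\zeta'|=1$, $\zeta'$ is periodic modulo $p$, and the $c_i$ are bounded integers, not all zero. Removing the indices with $c_i=0$ can only enlarge $\cR$. So each such term contributes $o(A)$ to the sum over $a$, by Proposition~\ref{weyl} in case (II) and Proposition~\ref{vk} in case (III). This remains true if $a$ is restricted to one class.

The proportion of $a\in\cI$ with class in $\cR$ is $|\cR|/p+O(p/A)$. If $p\to\infty$, Weil's bound for quadratic character sums gives $|\cR|/p=2^{-k}+O(p^{-1/2})$, and we obtain the moments of the coefficients of $\Kl$. If $p$ is fixed, we obtain those of $\Kl^{p,b}$, or those of $\Kl^{p,b,\rho}$ on the class $\rho$.

Independent symmetric variables bounded by $2$, and mixtures of such sequences, satisfy $\E|\sum_hc(h)X_h|^4\leq48\|c\|_2^4$. Applying the first assertion to $\cI$ and $\cI\pm A$ gives (a).

For (b), use the three propositions with $k=1$, together with \eqref{salie} when $n\geq2$. In cases (I), (II) and (III) respectively, the sum in (b) is at most a constant times
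\[
\Bigl(\frac{p}{A^2}\Bigr)^{\delta}+\frac{\log q}{p^{\delta}},\qquad
\Bigl(\frac pA\Bigr)^{\delta}+\frac{\log q}{p^{\delta}},\qquad
(\log q)\exp\Bigl(-\delta\frac{(\log A)^3}{(\log q)^2}\Bigr),
\]
for a fixed $\delta>0$ depending on $\theta$. Each of these tends to $0$.
\end{proof}

\section{On the tightness property via Carleson's theorem}\label{s4}

Fix $r>2$. We use the following special case of \cite[Theorem~1.2]{OSTTW}.

\begin{proposition}[Variation norm Carleson theorem]\label{carleson}
For a Schwartz function $G$ on $\R$ and $y\in\R$, put $\mathcal T_yG(t)=\int_0^t\widehat G(u)e(yu)\,du$, where $0\leq t\leq1$. Then
\[
\int_\R V_r(\mathcal T_yG)^4\,dy\ll\int_\R|G(y)|^4\,dy .
\]
\end{proposition}

For a rapidly decreasing $g:\Z\to\C$ and $a\in\Z$, put
\[
T_ag(t)=\sum_{h\in\Z}\beta(h;t)g(a-h)=\int_0^t\widehat g(u)e(au)\,du .
\]

\begin{corollary}\label{discrete}
We have $\sum_{a\in\Z}V_r(T_ag)^4\ll\|g\|_4^4$.
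\end{corollary}

\begin{proof}[Proof of Corollary~\ref{discrete}]
Fix a Schwartz function $\psi$ with $\widehat\psi=1$ on $[0,1]$, and let $G(y)=\sum_xg(x)\psi(y-x)$. Then $T_ag=\mathcal T_aG$ and $\|G\|_4+\|G'\|_4\ll\|g\|_4$. Since $\partial_y\mathcal T_yG=\mathcal T_y(G')$ and $V_r$ is a seminorm,
\[
V_r(T_ag)\leq\int_a^{a+1}\bigl(V_r(\mathcal T_yG)+V_r(\mathcal T_y(G'))\bigr)\,dy .
\]
Take fourth powers, sum over $a$, and apply Proposition~\ref{carleson} to $G$ and $G'$.
\end{proof}

Now assume the hypotheses of Theorem~\ref{thC}, and let $g=K\mathbf 1_{\cI^*}$. The first lemma deals with the terms of \eqref{expand} with $a-h\in\cI^*$, and the second with all the others.

\begin{lemma}\label{near}
For $a$ uniform in $\cI$, we have $\E\,V_r(T_ag)^4\ll1$. For every integer $m\geq4$,
\[
\limsup\E\,\osc(T_ag,1/m)^4\ll1/m,
\]
with an implied constant independent of $m$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{near}]
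The first bound follows from Corollary~\ref{discrete}, as $\|g\|_4^4\ll A$.

We next check that, for every $c\in\ell^1(\Z)$,
\begin{equation}\label{conv}
\limsup A^{-1}\|c*g\|_4^4\leq C\|c\|_2^4 .
\end{equation}
If $c$ has finite support, then $c*g$ and $(c*K)\mathbf 1_{\cI^*}$ are bounded and differ at $O_c(1)$ points, so \eqref{conv} follows from (a). The general case follows by truncating $c$, because $A^{-1/4}\|c'*g\|_4\ll\|c'\|_1$ for every $c'$, by Young's inequality.

For $0\leq j<m$, let $\chi_j:\R/\Z\to[0,1]$ be smooth, equal to $1$ on $[j/m,(j+1)/m]$, and supported on an arc of length $3/m$. Write $\chi_j=\widehat{c_j}$. Then $c_j$ decreases rapidly and $\|c_j\|_2^2\leq3/m$. On $[j/m,(j+1)/m]$, the functions $T_ag$ and $T_a(c_j*g)$ have the same derivative. Hence
\[
\osc(T_ag,1/m)^4\leq16\sum_{j=0}^{m-1}V_r\bigl(T_a(c_j*g)\bigr)^4 .
\]
By Corollary~\ref{discrete}, the mean of the right-hand side over $a\in\cI$ is $\ll A^{-1}\sum_j\|c_j*g\|_4^4$. By \eqref{conv}, its upper limit is $\ll m\cdot m^{-2}$.
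\end{proof}

\begin{lemma}\label{far}
We have $\max_{a\in\cI}V_r\bigl(P_a-(T_ag)^\sharp\bigr)\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{far}]
For $N=2^jA\leq q^3$, let $g_N$ be the restriction of $K$ to the integers whose distance to $\cI$ lies in $(N,2N]$. By \eqref{expand} and \eqref{sharp},
\[
P_a-(T_ag)^\sharp=\sum_N(T_ag_N)^\sharp+E_a,
\]
where $E_a$ consists of terms of \eqref{expand} with $|h|>q^3$. By Parseval's formula,
\[
V_r(E_a)^2\leq\|E_a'\|_2^2\ll\sum_{h>q^3}\frac{q^2}{h^2}\ll\frac1q .
\]
Next, $T_ag_N=Q-Q(0)$, where
\[
Q(t)=\sum_xg_N(x)\frac{e((a-x)t)}{2i\pi(a-x)} .
\]
Here $x$ runs over two intervals of length $N$. On each of them, $1/(a-x)$ is monotonic and less than $1/N$ in absolute value. Partial summation gives $\|Q\|_\infty\ll\Delta(N)$. Parseval's formula gives $\|Q\|_2\ll N^{-1/2}$ and $\|Q'\|_2\ll N^{1/2}$, so $V_2(Q)\ll1$ by \eqref{V2}. By \eqref{sharp} and \eqref{interp},
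\[
V_r\bigl((T_ag_N)^\sharp\bigr)\ll\Delta(N)^{1-2/r}.
\]
The sum of these bounds over $N$ tends to $0$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
By \eqref{sharp} and Lemmas~\ref{near} and~\ref{far}, $\E\,V_r(P_a)$ is bounded and
\[
\limsup\E\,\osc(P_a,1/m)\ll m^{-1/4}.
\]
Since $P_a(0)=0$, this gives tightness in $C^0$ \cite[Theorem~7.3]{Bi}.

If $|\phi|\leq C$ and $N\geq q$, then opening $K$ and summing the geometric series gives
\[
\Delta(N)\ll\frac1{N\sqrt q}\sup_t\sum_{y\bmod q}\min\bigl(N,\|t+y/q\|^{-1}\bigr)\ll\frac{\log q}{\sqrt q}.
\]
So (b) holds when $A=q$.
\end{proof}

\section{Proof of Theorem~\ref{thA} and Corollary~\ref{corB}}\label{s5}

\begin{proof}[Proof of Theorem~\ref{thA}]
Take $\phi$ as in Section~\ref{s22}. By Corollary~\ref{input} and Theorem~\ref{thC}, the sequence $P_a$ is tight in $C^0$, and $\E\,V_{r_0}(P_a)$ is bounded for every $r_0>2$. If $p$ is fixed, both properties persist on a class modulo $p$, which contains a positive proportion of $\cI$.

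Let $F$ be a limit in law of a subsequence. Then $F(0)=0$. Since $\omega(h/q)\to1$ for each $h$, \eqref{coef} and Corollary~\ref{input} show that $(\lambda_h(F))_h$ has the same law as $(X_h)_h=(\lambda_h(\sS_X))_h$. The map $(\lambda_h)_h$ is a continuous injection from the Polish space $\{F\in C^0:F(0)=0\}$ into $\C^\Z$. So $F$ has the law of $\sS_X$, and $P_a$ converges in law to $\sS_X$ in $C^0$. Assertions (1) and (2) now follow from \eqref{compare} and Lemma~\ref{upgrade}, with $2<r_0<r$.

For (3) we use an argument of N.~Wiener. Let $F$ be polygonal, extended to $[0,2]$ as in Section~\ref{s2}. The function $t\mapsto F(t+1/m)-F(t)$ has Fourier coefficients $\lambda_h(F)\beta(h;1/m)$, and $|\beta(h;1/m)|\gg1/m$ for $|h|\leq m/2$. Therefore
\[
\frac1m\sum_{|h|\leq m/2}|\lambda_h(F)|^2\ll m\int_0^{1/m}\sum_{j=0}^{m-1}\Bigl|F\Bigl(t+\frac{j+1}m\Bigr)-F\Bigl(t+\frac jm\Bigr)\Bigr|^2dt\ll V_2(F)^2,
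\]
with absolute constants. The left-hand side tends to $0$ as $m\to\infty$ when $F$ is polygonal, and hence, by density, for every $F\in\cV^2$. For $F=\sS_X$ it almost surely has a positive limit, by the strong law of large numbers. So $\sS_X\notin\cV^2$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Denote the quantity in the statement by $\mathcal E(\cI,L)$. Fix $L_0$, and let $x$ be uniform in $\cI$. By Theorem~\ref{thA}, the $L_0$-tuple of paths with parameters $x+1,\dots,x+L_0$ is tight in $(\cV^r)^{L_0}$. Identifying the limit through the $\lambda_h$ as above, we see that it converges in law to $(\sS_{X^{(i)}})_{1\leq i\leq L_0}$, where $X^{(i)}_h=X_{h-i}$. Hence
\[
\mathcal E(\cI,L_0)\to\epsilon(L_0)=\E\,\Bigl|\frac1{L_0}\sum_{i=1}^{L_0}\Phi(\sS_{X^{(i)}})-\E\,\Phi(\sS_X)\Bigr| .
\]
This holds for every sequence of translates of $\cI$, and so uniformly over translates. Cutting $(x,x+L]$ into blocks of length $L_0$ and one shorter block, we get $\limsup\mathcal E(\cI,L)\leq\epsilon(L_0)$. The $X_h$ are independent and identically distributed, so $\epsilon(L_0)\to0$ as $L_0\to\infty$, by the ergodic theorem.
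\end{proof}

\end{document}
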